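\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Partition}{\mathsf{Partition}}
\newcommand{\SquareClusters}{\mathsf{SquareClusters}}
\newmdenv[hidealllines=true,backgroundcolor=gray!20,nobreak=true,
  innertopmargin=8pt,innerbottommargin=8pt,skipabove=8pt,skipbelow=8pt]{algbox}

\title{$\widetilde O(1)$-Depth Parallel Reachability by Squaring Random Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

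\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the size of the transitive closure of a directed graph, and let $\omega$ be the exponent of matrix multiplication. Kogan and Parter~\cite{KP26} recently proved that single-source reachability can be solved with $\Ot(T^{\omega/2})$ work and polylogarithmic depth. Their algorithm estimates degrees in the closure, selects balanced hitting sets, peels the graph along a sequence of degree thresholds, and runs this whole process on layered copies of the input.

We give a short proof of the same theorem that uses none of these steps. The algorithm is repeated squaring, where each squaring is confined to the clusters of a random vertex partition. The partition comes from propagating random labels, once in each direction. It cuts few edges of any path, and no cluster is more than twice as large as the set reachable from any one of its members. Apart from standard parallel primitives, the proof relies only on parallel matrix multiplication.
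\end{abstract}

\section{Introduction}

The classical way to solve single-source reachability (SSR) in polylogarithmic depth is to square the adjacency matrix $O(\log n)$ times. This computes the entire transitive closure $TC(G)$, although only one of its rows is wanted. The difficulty of doing better is known as the \emph{transitive closure bottleneck}~\cite{KK90}. The main tool against it is the \emph{$d$-shortcut}~\cite{Tho92}, a set of closure edges that brings the diameter down to $d$, after which a parallel BFS has depth $\Ot(d)$.

With near-linear work, shortcuts give depth $\Ot(n^{2/3})$ by Fineman~\cite{Fin18} and $n^{1/2+o(1)}$ by Jambulapati, Liu, and Sidford~\cite{JLS19}. Ashvinkumar, Bernstein, Probst Gutenberg, and Saranurak~\cite{ABGS26} lowered the depth further on non-sparse graphs. For polylogarithmic $d$, Hesse~\cite{Hes03} showed that a $d$-shortcut may have to be almost as large as the closure. Kogan and Parter~\cite{KP26} discovered that such a shortcut can still be \emph{computed} faster than we know how to compute the closure. Their construction differs considerably from repeated squaring, which suggests the following question.

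\begin{question}\label{q:squaring}
Can repeated squaring itself bypass the bottleneck, if each round computes only a few diagonal blocks of the square?
\end{question}

We show that it can, and thereby obtain a simpler proof of the main theorem of~\cite{KP26}. Throughout, $T=|TC(G)|$ and $\omega$ is the exponent of matrix multiplication.

\begin{theorem}[Kogan and Parter {\cite[Theorem 1.1]{KP26}}]\label{thm:main}
SSR in an arbitrary digraph has a randomized parallel algorithm with $\Ot(T^{\omega/2})$ work and polylogarithmic depth.
\end{theorem}

Our algorithm is not given $T$. Its answer is always correct, and its work and depth bounds hold with high probability. For comparison, the bound $\omega<2.371339$~\cite{ADV25} makes the work $\Ot(T^{1.186})$, whereas the transitive-closure algorithm of Abboud, Bringmann, Fischer, and K\"unnemann~\cite{ABFK24} takes $T^{1.3459+o(1)}$ time.

\smallskip
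\noindent\textbf{Comparison with the Original Proof.}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{KP26}. Even in the streamlined form sketched in its overview, it has four parts. It estimates all degrees in the closure. It uses the estimates to select hitting sets of small total degree. It repeatedly closes and deletes the predecessors and successors of these sets, under decreasing degree thresholds. Finally, since all this takes depth proportional to the diameter, it runs on a layered graph and projects the result back. We replace these four parts by one random partition, computed directly on the graph in two steps (Theorem~\ref{thm:partition}).

The shortcut we build has diameter $O(\log^3 n)$, while that of~\cite{KP26} has diameter $O(\log n)$. The difference is immaterial for Theorem~\ref{thm:main}. We do not reprove the other results of~\cite{KP26}, such as the hierarchy for small $d$ and the tradeoff for large $d$.

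\smallskip
\noindent\textbf{Origins of the Techniques.}
From~\cite{KP26} we keep the idea of multiplying matrices only within successor or predecessor sets, and of charging the cost to $T$. The labels we use are Cohen's least-rank labels~\cite{Coh97}, and comparing several of them is Broder's min-hash test for similar sets~\cite{Bro97}. Partitioning by a random permutation and a random radius is due to Calinescu, Karloff, and Rabani~\cite{CKR05}. Lemma~\ref{lem:cut} adapts its analysis by logarithms of ball sizes~\cite{FRT04,MN07} to a directed path; see Li~\cite{Li25} for a different use of this partition in digraphs. Label propagation in one direction, followed by an opposite search within each label class, appears in Orzan's algorithm for strong components~\cite{Orz04}.

The shortcuts of~\cite{Fin18,JLS19} also use random labels and random radii to split a path into few pieces, and~\cite{ABGS26} adds matrix multiplication to that recursion. Cutting a few edges of a path, shortening the pieces, and repeating is also the outline of the reduction of Haeupler, Jiang, and Saranurak~\cite{HJS25}. The part we believe to be new is the two-step partition and its bound on cluster sizes.

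\subsection{Preliminaries}

We measure parallel algorithms by work and depth, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$. We freely use the standard routines for minima, prefix sums, sorting, and drawing a random permutation, which have near-linear work and $\Ot(1)$ depth.

\smallskip
\noindent\textbf{Graph Notation.}
All digraphs are simple and have the same vertex set $V$, with $|V|=n\geq2$. For a digraph $F$, let $\Out(v,F)$ be the set of vertices reachable from $v$, including $v$. The \emph{out-ball} $\Out(v,r,F)$ consists of those at distance at most $r$ from $v$. The closure $TC(F)$ is the set of pairs $(v,w)$ with $w\in\Out(v,F)$, so
\[
 T=\sum_{v\in V}|\Out(v,G)|\geq n+|E(G)|.
\]
We write $F^{\mathsf R}$ for $F$ with its edges reversed. A set $H\subseteq TC(G)$ is a \emph{$d$-shortcut} if $\dist_{G\cup H}(u,v)\leq d$ for all $(u,v)\in TC(G)$. A partition of $V$ into \emph{clusters} is said to \emph{cut} an edge whose endpoints lie in different clusters. The cluster containing $v$ is denoted by $C(v)$.

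We need one external result.

\begin{theorem}[Parallel Matrix Multiplication, \cite{HP98}]\label{thm:mm}
The product of two $N\times N$ Boolean matrices can be computed with $O(N^\omega)$ work and $O(\log N)$ depth.
\end{theorem}

As in~\cite{KP26}, we suppress the arbitrarily small constant that should be added to $\omega$ here. Our proof is valid for every exponent $\omega\geq2$ for which this statement holds.

\subsection{Our Approach}

Squaring a graph halves every path. Squaring only inside the clusters of a partition still shrinks a path by a constant factor, provided that a small fraction of its edges are cut. It costs $\sum_C|C|^\omega$, which is $O(T^{\omega/2})$ as soon as $\sum_C|C|^2=O(T)$. We therefore look for a partition with small clusters and few cuts.

\smallskip
\noindent\textbf{The Work Argument.}
Suppose that we delete every edge whose endpoints have out-balls of different sizes, and then assign each vertex to a nearby \emph{center} that reaches it in the remaining graph. A cluster lies inside the out-ball of its center. That ball is as large as the out-ball of any member $v$, so $|C(v)|\leq|\Out(v,G)|$. Summing over $v$ gives $\sum_C|C|^2\leq T$.

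The algorithm does an approximate version of this, without computing any ball size. It labels each vertex by the first vertex of its out-ball in a random order. Two vertices whose labels agree in $\Theta(\log n)$ independent orders have, with high probability, ball sizes within a factor of two. The centers are chosen by the same labeling rule in the opposite direction.

\smallskip
\noindent\textbf{The Diameter Argument.}
If the radius were unbounded, the out-balls along a path would be nested, and the label would change at most $\ln n$ times in expectation. With a bounded radius they are nested only up to a shift of the radius by one. Choosing the radius at random absorbs this shift. Hence a polylogarithmic radius suffices, and the labels can be computed in $\Ot(1)$ depth whatever the diameter of the graph.

\section{$d$-Shortcuts for $d=O(\log^3 n)$}

Fix a constant $c\geq4$, which controls the failure probability, and set
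\[
 k=\lceil c\log_2 n\rceil \qquad\text{and}\qquad R=120k^3.
\]

\subsection{Partition Construction}

\begin{definition}[Labels]
Given a digraph $F$, a permutation $\pi$ of $V$, and an integer $r\geq0$, the \emph{label} $h_{F,\pi,r}(v)$ is the vertex of $\Out(v,r,F)$ that comes first in $\pi$.
\end{definition}

The label of $v$ at radius $0$ is $v$. Its label at radius $j+1$ is the earliest among the radius-$j$ labels of $v$ and its out-neighbors. Thus all labels at radius $r$ are computed by $r$ rounds of taking minima, each with $O(n+|E(F)|)$ work and $O(\log n)$ depth.

\begin{lemma}\label{lem:cut}
Let $I$ be a set of $R$ consecutive positive integers, and draw $r\in I$ and $\pi$ uniformly and independently. For every path in $F$ with at most $R$ edges, the expected number of its edges whose endpoints have different labels under $h_{F,\pi,r}$ is at most $3\ln n$.
\end{lemma}

\begin{proof}
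Let the path be $v_0,\ldots,v_\ell$. Write $B(i,r)=\Out(v_i,r,F)$ and $f(i,r)=\ln|B(i,r)|\in[0,\ln n]$. Since $(v_i,v_{i+1})$ is an edge, both $B(i,r)$ and $B(i+1,r)$ contain $B(i+1,r-1)$ and are contained in $B(i,r+1)$. So $v_i$ and $v_{i+1}$ have the same label whenever the first vertex of $B(i,r+1)$ lies in $B(i+1,r-1)$. For fixed $r$, the probability that their labels differ is therefore at most
\[
 1-\frac{|B(i+1,r-1)|}{|B(i,r+1)|}\;\leq\; f(i,r+1)-f(i+1,r-1),
\]
using $1-x\leq-\ln x$. The expectation in the lemma is thus at most
\[
 \frac1R\sum_{i=0}^{\ell-1}\sum_{r\in I}\bigl(f(i,r+1)-f(i+1,r-1)\bigr).
\]
The added term of summand $(i,r)$ cancels the subtracted term of summand $(i-1,r+2)$, unless $i=0$ or $r+2\notin I$. At most $R+2\ell\leq3R$ added terms survive, and each is at most $\ln n$.
\end{proof}

The following partition is the core of the proof.

\begin{theorem}\label{thm:partition}
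Given a digraph $F$, Algorithm $\Partition$ uses $\Ot(n+|E(F)|)$ work and $\Ot(1)$ depth, and returns a random partition of $V$ with the following properties.
\begin{enumerate}
\item[(1)] With probability at least $1-n^{2-c}$, every vertex $v$ satisfies $|C(v)|\leq2|\Out(v,F)|$.
\item[(2)] For every path in $F$ with at most $R$ edges, the expected number of its cut edges is at most $R/8$.
\end{enumerate}
\end{theorem}

\begin{algbox}
\begin{center}\textbf{Algorithm $\Partition(F)$}\end{center}
All random choices are uniform and independent.
\begin{enumerate}
\item Draw $r\in\{R+1,\ldots,2R\}$ and permutations $\pi_1,\ldots,\pi_k$. Give each vertex $v$ the \emph{signature}
\[
 \sigma(v)=\bigl(h_{F,\pi_1,r}(v),\ldots,h_{F,\pi_k,r}(v)\bigr).
\]
Let $F'$ consist of the edges of $F$ whose endpoints have equal signatures.
\item Draw $r'\in\{1,\ldots,R\}$ and a permutation $\pi'$. Give each vertex $v$ the \emph{center} $h_{(F')^{\mathsf R},\pi',r'}(v)$. Return the partition of $V$ into sets of vertices with the same center.
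\end{enumerate}
\end{algbox}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
\textbf{Cluster Sizes.}
Condition on $r$, and write $B(v)=\Out(v,r,F)$. Consider vertices $z,v$ with $|B(z)|>2|B(v)|$. Their signatures can agree in coordinate $j$ only if the first vertex of $B(z)$ in $\pi_j$ belongs to $B(v)$. This has probability less than $1/2$, independently for each $j$. Hence $\sigma(z)=\sigma(v)$ with probability at most $2^{-k}\leq n^{-c}$. By a union bound, with probability at least $1-n^{2-c}$, all pairs $z,v$ satisfy
\begin{equation}\label{eq:similar}
 \sigma(z)=\sigma(v)\quad\Longrightarrow\quad|B(z)|\leq2|B(v)|.
\end{equation}
Assume \eqref{eq:similar}, and let $z$ be the center of a vertex $v$. Every vertex of $C(v)$ is reached from $z$ by a path in $F'$ with at most $r'\leq r$ edges, so $C(v)\subseteq B(z)$. Signatures are constant along paths of $F'$, so $\sigma(z)=\sigma(v)$. Therefore
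\[
 |C(v)|\leq|B(z)|\leq2|B(v)|\leq2|\Out(v,F)|.
\]

\noindent\textbf{Cut Edges.}
Fix a path with at most $R$ edges, and let $X$ be the number of its edges missing from $F'$. Applying Lemma~\ref{lem:cut} to each coordinate of the signature gives $\Ex[X]\leq3k\ln n\leq3k^2$. Now condition on Step~1. Removing the $X$ missing edges leaves $X+1$ subpaths, whose reversals are paths in $(F')^{\mathsf R}$. By Lemma~\ref{lem:cut} again, each of them has at most $3\ln n\leq3k$ cut edges in expectation. The expected total number of cut edges is thus at most
\[
 \Ex\bigl[X+3k(X+1)\bigr]\leq3k^2+3k(3k^2+1)\leq15k^3=R/8.
\]

\noindent\textbf{Work and Depth.}
The algorithm computes $k+1$ labelings of radius at most $2R$, compares two signatures per edge, and sorts the vertices by center. Both $k$ and $R$ are $\Ot(1)$.
\end{proof}

\subsection{Shortcut Construction}

\begin{theorem}\label{thm:shortcut}
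Algorithm $\SquareClusters$ always returns a subset of $TC(G)$. With probability $1-O(n^{3-c})$, this subset is an $R$-shortcut and is computed with $\Ot(T^{\omega/2})$ work and $\Ot(1)$ depth.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $H$ by Theorem~\ref{thm:shortcut}, and run a parallel BFS from the source in $G\cup H$. Since $H\subseteq TC(G)$, the search finds exactly the vertices reachable in $G$, and it takes $\Ot(T)$ work. When $H$ is an $R$-shortcut, the search has at most $R+1$ levels and hence $\Ot(1)$ depth.
\end{proof}

\begin{algbox}
\begin{center}\textbf{Algorithm $\SquareClusters(G)$}\end{center}
\begin{enumerate}
\item Set $G_0=G$.
\item For $t=1,\ldots,4k$ do:
\begin{enumerate}
\item Run $\Partition(G_{t-1})$ with fresh randomness.
\item For all clusters $C$ in parallel, square the Boolean adjacency matrix of $G_{t-1}[C]$. Obtain $G_t$ from $G_{t-1}$ by adding the edges found, discarding loops and duplicates.
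\end{enumerate}
\item Return $H=E(G_{4k})\setminus E(G)$.
\end{enumerate}
\end{algbox}

\noindent\textbf{Correctness.}
Each added edge joins the ends of a two-edge path, so $TC(G_t)=TC(G)$ for every $t$. In particular, $H\subseteq TC(G)$.

\begin{claim}\label{cl:diameter}
With probability at least $1-n^{3-c}$, the set $H$ is an $R$-shortcut.
\end{claim}

\begin{proof}
Fix $(u,v)\in TC(G)$ and let $\ell_t=\dist_{G_t}(u,v)$. Condition on $G_{t-1}$, suppose that $\ell=\ell_{t-1}>R$, and fix a shortest $u$-$v$ path $P$ in $G_{t-1}$. Let $Z$ be the number of edges of $P$ cut in iteration $t$. The path splits into $\lceil\ell/R\rceil\leq2\ell/R$ segments of at most $R$ edges, so Theorem~\ref{thm:partition}(2) gives $\Ex[Z]\leq\ell/4$.

Group the edges of $P$ into $\lfloor\ell/2\rfloor$ disjoint consecutive pairs, with at most one edge left over. All but at most $Z$ of the pairs lie inside a cluster, and each such pair can be replaced by a single edge of $G_t$. Hence $\ell_t\leq\lceil\ell/2\rceil+Z$, and since $\ell>R\geq10$,
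\[
 \Ex[\ell_t\mid G_{t-1}]\leq\frac{\ell+1}{2}+\frac{\ell}{4}\leq\frac45\,\ell.
\]
Let $Y_t=\ell_t$ if $\ell_t>R$, and $Y_t=0$ otherwise. Distances never increase, so $\Ex[Y_t]\leq\frac45\Ex[Y_{t-1}]$. As $Y_0\leq n$ and $(4/5)^4<1/2$, we get $\Pr[\ell_{4k}>R]\leq\Ex[Y_{4k}]\leq n2^{-k}\leq n^{1-c}$. A union bound over the pairs $(u,v)$ proves the claim.
\end{proof}

\noindent\textbf{Work and Depth.}
Every $G_t$ has at most $T$ edges, so each call to $\Partition$ takes $\Ot(T)$ work and $\Ot(1)$ depth. With probability at least $1-4kn^{2-c}$, Theorem~\ref{thm:partition}(1) holds in all $4k$ iterations. In each of them we then have
\[
 \sum_C|C|^2=\sum_{v\in V}|C(v)|\leq2\sum_{v\in V}|\Out(v,G)|=2T.
\]
Writing down the adjacency matrices and merging the new edges into the graph thus takes $\Ot(T)$ work and $\Ot(1)$ depth, by sorting. By Theorem~\ref{thm:mm} and since $\omega\geq2$, the squarings take $O(\log n)$ depth and work of order
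\[
 \sum_C|C|^\omega\leq\Bigl(\sum_C|C|^2\Bigr)^{\omega/2}\leq(2T)^{\omega/2}.
\]
There are $4k=O(\log n)$ iterations, so the total work is $\Ot(T^{\omega/2})$ and the total depth is $\Ot(1)$. Together with Claim~\ref{cl:diameter}, this proves Theorem~\ref{thm:shortcut}.\hfill$\square$

\end{document}
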